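# Peeling potatoes exactly in near-quartic time

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the result

Goodman's *potato-peeling problem* [6] asks for a convex set of maximum area inside a polygon $P$ with $n$ vertices. The best previous results are as follows.

- For simple polygons, Chang and Yap [3] gave an exact $O(n^7)$ algorithm in 1986. Cabello et al. [2] note that this bound had never been improved, and I know of no improvement since.
- For polygons with holes, the best exact bound is $O(n^8)$, as reported in [4]. See [5] for point holes.
- The known faster algorithms are approximate [2, 5, 7].

Let $\Phi$ be the ratio of the largest to the smallest distance between vertices of $P$, and put $\Lambda=\min\{n,\log_2 2\Phi\}$. We use a real RAM that can draw uniform random numbers from $[0,1]$, as in [2].

**Theorem.** *Let $P$ be a polygon with $n$ vertices, possibly with holes. A randomized algorithm with expected running time $O(n^4\Lambda^3)$ returns a convex polygon in $P$ that has exactly maximum area with probability at least $3/4$.*

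Repetition makes the failure probability exponentially small. No general position is assumed.

For polynomially bounded integer coordinates the time is $O(n^4\log^3 n)$. For polygons with holes, the theorem improves the previous bound for every $\Phi$. For simple polygons, it improves the bound whenever $\Phi=2^{o(n)}$ and is never worse. I do not remove the randomization or the dependence on $\Phi$, and I do not claim that the exponent 4 is optimal.

**Method.** To find the smallest enclosing triangle with a fixed angle, Bose and De Carufel [1] combine two ideas. First, a cut across a wedge is globally optimal and unique when its midpoint is a contact point. This goes back to Klee and Laskowski [8]. Second, they move this configuration monotonically and stop only at a small set of events.

We extend both ideas from one cut to a chain of cuts. The midpoint condition becomes a duality certificate (Lemma 3). A monotone motion shows that every chain either can be found directly or splits along one of only $O(n\Lambda)$ event lines (Lemmas 2 and 4).

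Chains of edges bisected by reflex vertices were introduced in [3]. Lemma 1, apart from its length condition (S), is essentially from [3, 6]. Locating the optimum with a random pair of points is from [2].

**Conventions.** *Walls* and *vertices* are the edges and vertices of the ambient polygon, which has no straight angles. Walls are directed with the polygon on their left. Convex polygons and paths have *corners*. We write $|\cdot|$ for area or length.

## 2. The shape of an optimum

Call a convex subset $K$ of a polygon $Q$ *extremal* if it has maximum area and, subject to that, maximum perimeter in some fixed Euclidean metric. One exists by compactness.

An extremal $K$ is a polygon. Indeed, for each wall choose a closed half-plane that contains $K$ and whose interior misses the wall. Their intersection lies in $Q$, so it equals $K$.

Orient $K$ counterclockwise. If a corner lies in the relative interior of a wall and neither adjacent side runs along that wall, insert a side of length zero with the direction of the wall.

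**Lemma 1.** *Every side of an extremal $K$ has one of the following types.*

- **(W)** *It lies on the line of a wall and contains a relative interior point of that wall.*
- **(S)** *It contains a reflex vertex $p$, another vertex $r$, and the point $p+(p-r)/2$. No vertex lies between $p$ and $r$.*
- **(F)** *It contains exactly one vertex, which is reflex and is its midpoint.*

*Sides not of type (F) exist, and the direction turns by less than $\pi$ from each such side to the next.*

*Proof.* Let $E=qq'$ be a side not of type (W). Its relative interior meets $\partial Q$ only in reflex vertices $c_1,\dots,c_m$, listed in order. Let $c,c'$ be consecutive in $q,c_1,\dots,c_m,q'$, and put $h=|cc'|/2$.

Replace the line of $E$ by two lines, through $c$ and $c'$, that meet at distance $\delta$ outside the midpoint of $cc'$. For small $\delta$ the new convex polygon lies in $Q$, because walls meet $cc'$ only at its ends. The area changes by
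$$\delta\Big(h-\frac{|qc|^2+|c'q'|^2}{2h}\Big)+O(\delta^2).$$
Hence $\max(|qc|,|c'q'|)\ge h$. It follows that $m\ge1$, and that $E$ has type (S) if it contains two vertices.

Call the remaining sides *free*. Rotate some free sides slightly about their vertices, keeping the lines of all other sides. The intersection of the left half-planes still lies in $Q$. To see this, note that only two kinds of wall are near a free side. The two walls at its vertex point strictly to its right, and any wall through one of its endpoints lies on a retained line.

Rotating a free side $qq'$ about its vertex $p$ changes the area at rate $\pm(|qp|^2-|pq'|^2)/2$. So free sides have type (F).

Suppose the last assertion fails. Then there are consecutive sides $E_0,\dots,E_{j+1}$ with $E_1,\dots,E_j$ free, $j\ge1$, and directions satisfying $\theta_j<\theta_0+\pi\le\theta_{j+1}$. Put $E_0$ on the $x$-axis, pointing right. Then
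$$K=\{0\le y\le H,\ L(y)\le x\le R(y)\},$$
where the graph of $R$ is $E_1\cup\dots\cup E_j$.

Let $Z$ be the piecewise linear function that equals $+1$ and $-1$ alternately at the heights of the corners of this graph. Then $\int_0^H Z=0$. Replacing $R$ by $R+\delta Z$ rotates the free sides about their midpoints. For small $|\delta|$ it therefore gives a convex set $K_\delta\subseteq Q$ with
$$|K_\delta|=\int_0^H(R+\delta Z-L)_+\ge|K|.$$
Equality must hold, so $R+\delta Z\ge L$ throughout. The corners of $K_\delta$ thus move linearly in $\delta$, and the nonhorizontal vector $E_1$ changes by $(\pm2\delta,0)$. The perimeter is then strictly convex in $\delta$, contradicting extremality. ∎

## 3. Rails and chains

Sections 3–6 treat a *local instance*. This is a simple polygon $Q$ with $\nu=O(n)$ vertices, star-shaped about the origin $o$, such that:

- $D=[-1,1]^2\subset\operatorname{int}Q$ and $Q\subseteq c_0D$, where $c_0=200^2$;
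- distinct reflex vertices are at distance at least $1/\Phi$.

A *rail* $a$ is a directed line with $D$ in its closed left half-plane, together with two marked vertices $s_a\preceq t_a$ on it. Here $\preceq$ is the order along the line. We use all rails of the following three kinds.

1. A *wall rail* is the line of a wall, marked at the two ends of the wall.
2. A *tangent rail* passes through a reflex vertex $p$ and touches $D$. Both marks are $p$.
3. A *stiff rail* passes through a reflex vertex $p$ and another vertex $r$. No vertex lies in the open segment $pr$ or in the open triangle with corners $o$, $r$, $p+(p-r)/5$. Both marks are $p$.

**Lemma 2.** *There are $N=O(\nu\Lambda)$ rails, and they can be listed in $O(\nu^3)$ time.*

*Proof.* Brute force gives the time bound. Only stiff rails need counting.

Fix $r$, and for each eligible $p$ let $\gamma=\angle orp$. Then $|or|\sin\gamma\ge1$. For a small constant $\eta$, classify $p$ by its side of the line $or$, by $\lfloor\gamma/\eta\rfloor$, and by $\lfloor\log_{1+\eta}|rp|\rfloor$.

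Suppose $p\ne p'$ share a class. They lie on different rays from $r$, say with $\gamma'<\gamma$. Write $p'-r=\xi(p-r)+\zeta(o-r)$. Then
$$0<\xi=\frac{|rp'|\sin\gamma'}{|rp|\sin\gamma}\le1+O(\eta),\qquad 0<\zeta=\frac{|rp'|\sin(\gamma-\gamma')}{|or|\sin\gamma}=O(\eta).$$
For small $\eta$ we get $\frac56\xi+\zeta<1$. So $p'$ lies in the forbidden triangle of $(p,r)$, a contradiction.

All but one of the distances $|rp|$ lie between $1/(2\Phi)$ and $3c_0$. Hence there are $O(\log2\Phi)$ choices of $p$, and trivially at most $\nu$. ∎

A pair of rails $(a,b)$ is *admissible* if the counterclockwise turn from $a$ to $b$ lies in $(0,\pi)$, and the point $w=a\cap b$ satisfies $s_a\preceq w$ on $a$ and $w\preceq t_b$ on $b$. Let $U=U(a,b)$ be the set of vertices interior to the union of the triangles $os_aw$ and $owt_b$.

For each rail, fix an affine function that vanishes on it and is positive on its left. For the pair $(a,b)$, call these functions $y$ and $x$ respectively, and use them as coordinates. The wedge to the left of both rails is the first quadrant.

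An *$(a,b)$-chain* is a path $z_0,\dots,z_k$ with $z_0\in a$ and $z_k\in b$ that satisfies two conditions.

- **(C1)** If $k\ge1$, then $s_a\prec z_0$ and $z_k\prec t_b$. The directions of $a$, the successive edges, and $b$ strictly increase. The square $D$ is strictly left of the line of every edge.
- **(C2)** The edge midpoints $p_1,\dots,p_k$, called *pivots*, are reflex vertices. They are the only points of $U$ in $C$, the closed convex part of the quadrant above the path.

For $k=0$ this means $z_0=w$ and $U=\varnothing$. The pivots determine the path: compute its $y$-coordinates forward from $y(z_0)=0$, and its $x$-coordinates backward from $x(z_k)=0$.

The *extended path* is $s_a,z_0,\dots,z_k,t_b$. Its *fan* is the union of the segments joining it to $o$. The second sentence of (C2) says exactly that no vertex is interior to the fan, and that the pivots are the only vertices on the path strictly between $z_0$ and $z_k$. A chain is allowed to cross walls.

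## 4. The midpoint certificate

A *certificate* for $(a,b)$ is a sequence $q_1,\dots,q_l$ in $U$ with an index $0\le m\le l$, such that the numbers
$$y_0=0,\quad y_i=2y(q_i)-y_{i-1}\ \ (i\le m),\qquad x_l=0,\quad x_{i-1}=2x(q_i)-x_i\ \ (i>m)$$
satisfy $y_0<\dots<y_m$ and $x_m>\dots>x_l$. Its *value* is
$$\sum_{i\le m}(y_i-y_{i-1})\,x(q_i)+\sum_{i>m}(x_{i-1}-x_i)\,y(q_i)-x_my_m.\tag{1}$$

**Lemma 3.** *Suppose an $(a,b)$-chain exists, and let $G$ be the part of the quadrant below it. Every certificate has value at most $|G|$, measured in the coordinates $x,y$. Equality holds exactly when its sequence is the pivot sequence. In particular, the chain is unique.*

*Proof.* Let $f(y)=\min\{x:(x,y)\in C\}$, a convex function on $[0,\infty)$. Every $q\in U$ satisfies $x(q)\le f(y(q))$. The midpoint (Hermite–Hadamard) inequality gives
$$|G\cap\{y\le y_m\}|=\int_0^{y_m}f\ \ge\ \sum_{i\le m}(y_i-y_{i-1})\,x(q_i).$$
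Symmetrically, $|G\cap\{x\le x_m\}|$ is at least the second sum in (1). The two sets intersect within $[0,x_m]\times[0,y_m]$, which proves the bound. For the pivot sequence, with any $m$, we have $(x_m,y_m)=z_m$ and every step is an equality.

Conversely, assume equality. For $i\le m$, the point $q_i$ is then on the chain, so it is a pivot, and $f$ is affine on $[y_{i-1},y_i]$. Since $f$ has kinks at $y(z_1),\dots,y(z_k)$, induction gives $q_i=p_i$ and $y_i=y(z_i)$.

Likewise, the rest of the sequence is $p_{j+1},\dots,p_k$ for some $j$, and $x_m=x(z_j)$. If $j>m$, the two sets miss a part of $G$ of positive area. If $j<m$, the rectangle has positive area outside $G$. So $j=m$.

Finally, the pivots of any chain form a certificate. Two chains therefore have the same $|G|$, and hence the same pivots. ∎

Write $S(a,b)$ for the pivot sequence when the chain exists.

## 5. Splitting a chain along a rail

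For $p,q\in U$, say that $q$ is *under* $p$ if
$$x(q)/x(p)+y(q)/y(p)<2.$$
This means that $q$ is below the cut across the quadrant whose midpoint is $p$. Let $T(a,b)$ list, by increasing $y$, the points of $U$ that are under no point of $U$.

**Lemma 4.** *If the $(a,b)$-chain exists, then one of the following holds.*

1. $S(a,b)=T(a,b)$.
2. *There is a tangent or stiff rail $e$, with direction strictly between those of $a$ and $b$, such that $(a,e)$ and $(e,b)$ are admissible and have chains, and $S(a,b)$ is the concatenation*
$$S(a,e)\;M\;S(e,b).$$
*Here $M$ is $(p)$, $(p^-,p)$ or $(p,p^+)$, where $p$ is the mark of $e$ and $p^\pm$ are its neighbours among the vertices on $e$.*

*Proof.* The case $k=0$ gives the first alternative, so let $k\ge1$. Write $z_i-p_i=(-\alpha_i,\beta_i)$ and $\sigma_i=\beta_i/\alpha_i$. Then $\alpha_i,\beta_i>0$ and $\sigma_1<\dots<\sigma_k$.

**Step 1: tilts.** Fix alternating signs $\varepsilon_0,\dots,\varepsilon_k$. Given positive numbers $\rho_i$, let $\ell_i$ be the line through $p_i$ with slope $-\rho_i$. Put
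$$\lambda_i=\varepsilon_i(\beta_i/\rho_i-\alpha_i),\qquad \mu_i=\rho_i\lambda_i=\varepsilon_i(\beta_i-\rho_i\alpha_i).$$
For both $h=i-1$ and $h=i$, the line $\ell_i$ contains the segment
$$\big[\,z_h-\varepsilon_h(\lambda_i,0),\ \ z_h-\varepsilon_h(0,\mu_i)\,\big].\tag{2}$$
Call $\rho$ a *tilt* if
$$\rho_1\le\dots\le\rho_k,\qquad\lambda_1\ge\dots\ge\lambda_k\ge0,\qquad\mu_1\le\dots\le\mu_k.$$
In that case the two segments (2) at each inner corner $z_h$ meet. So the lines $\ell_i$ form a convex path from $z_0-\varepsilon_0(\lambda_1,0)$ to $z_k-\varepsilon_k(0,\mu_k)$. Let $C(\rho)$ be the closed part of the quadrant above it.

Let *strip $h$* be the region $x(p_{h+1})\le x\le x(p_h)$, with the conventions $x(p_0)=\infty$ and $x(p_{k+1})=0$. Two facts follow from (2).

- **(T1)** The pivot $p_i$ divides edge $i$ into two parts, each with horizontal extent between $\alpha_i$ and $\beta_i/\rho_i$.
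- **(T2)** Let $h\in\{i-1,i\}$. As $\lambda_i$ increases, or equivalently as $\mu_i$ increases, the line $\ell_i$ moves down in strip $h$ if $\varepsilon_h=1$, and up if $\varepsilon_h=-1$.

**Step 2: motions.** Edge $i$ of a tilt is *blocked* if at least one of the following holds:

- it contains a point of $U\cup\{s_a,t_b\}$ other than $p_i$;
- it is collinear with an adjacent edge;
- its line meets $D$.

No edge of $\sigma$ is blocked. In Step 4 we move continuously through tilts, starting at $\sigma$, with all $\lambda_i>0$ after the start. We stop at the first tilt $\tau$ that has a blocked edge.

By continuity, $D\subseteq C(\tau)$, no point of $U$ is interior to $C(\tau)$, and the ends of the path have not passed $s_a$ or $t_b$. So the fan of $\tau$ has no interior vertex. This gives the following criterion.

> (∗) Suppose an edge of $\tau$, or a union of two collinear edges, contains a pivot $p$, another vertex $r$, and $p+(p-r)/5$. Then its line is a stiff rail marked at $p$.

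To verify it, replace $r$ by the vertex nearest to $p$ in the same direction. The forbidden triangle lies in the fan.

Call the stop *good* if every blocked edge lies on a tangent or stiff rail marked at its own pivot or at the pivot of a collinear neighbour. An edge whose line meets $D$ automatically qualifies.

**Step 3: a good stop gives the second alternative.** Choose a blocked edge that minimizes $\lambda_l(\tau)+\mu_l(\tau)$ over blocked edges $l$, and let $e$ be its rail. Let $i,\dots,j$ be the edges of $\tau$ on $e$. They have common values $\lambda,\mu$.

If $\varepsilon_h=1$, then $\tau_h\le\sigma_h<\sigma_{h+1}\le\tau_{h+1}$. Hence $j\le i+1$.

For $l<i$ we have $\lambda_l(\tau)\ge\lambda$. The inequality is strict if edge $l$ is blocked, since equality would give $\mu_l(\tau)=\tau_l\lambda<\mu$, contrary to our choice. Similarly, $\mu_l(\tau)\ge\mu$ for $l>j$, strictly if edge $l$ is blocked.

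Define $\rho$ by
$$\lambda_l(\rho)=\lambda\quad(l\le j),\qquad\mu_l(\rho)=\mu\quad(l\ge i).$$
Each $\rho_l$ lies between $\sigma_l$ and $\tau_l$. Moreover, $\rho_l\ne\tau_l$ for every blocked edge $l$ outside $[i,j]$. We have
$$\rho_h\le\sigma_h<\sigma_{h+1}\le\rho_{h+1}\quad(\varepsilon_h=1),\qquad \rho_h\le\tau_h\le\tau_{h+1}\le\rho_{h+1}\quad(\varepsilon_h=-1).$$
So $\rho$ is a tilt, and it increases strictly except within $[i,j]$.

By (2), each edge of $\rho$ outside $[i,j]$ is bisected by its pivot. Its line lies between the corresponding lines of $\sigma$ and $\tau$, and differs from the latter if that edge was blocked. Hence the line misses $D$, and the edge does not reach $s_a$ or $t_b$.

Let $q\in U\cap C(\rho)$ be a non-pivot. By (T2), $C(\rho)\subseteq C(\sigma)$ on strips of sign $-1$. So $q$ lies in a strip of sign $+1$, where $C(\rho)\subseteq C(\tau)$. Thus $q$ lies on an edge $l$ of $\tau$, which is blocked. If $l\notin[i,j]$, then line $l$ of $\rho$ passes strictly above $q$, a contradiction. Therefore $q\in e$.

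It follows that the fan of $\rho$ has no interior vertex, and that its edges outside $[i,j]$ contain no non-pivot of $U$. The points $s_a$, $t_b$ and the mark of $e$ all lie in $C(\rho)$, so both pairs $(a,e)$ and $(e,b)$ are admissible. The edges before $i$ form an $(a,e)$-chain, and those after $j$ form an $(e,b)$-chain, because both fans are parts of the fan of $\rho$.

If $j=i+1$, the open segment $p_ip_j$ is interior to the original fan and so contains no vertex. Thus $M=(p_i,\dots,p_j)$ has the required form.

**Step 4: choosing the motion.**

*Case A: some $d<k$ has $\beta_{d+1}\le4\beta_d$ or $\alpha_d\le4\alpha_{d+1}$.*

Take $\varepsilon_d=-1$ and $\kappa=(\beta_d+\beta_{d+1})/(\alpha_d+\alpha_{d+1})$. At time $\delta$, set
$$\lambda_i=\delta\quad(i\le d),\qquad\mu_i=\kappa\delta\quad(i>d).$$
Then $\rho_d$ increases and $\rho_{d+1}$ decreases, and both reach $\kappa$ at $\delta=\alpha_d-\beta_d/\kappa$. So the motion stops by then. Up to the stop, the $\rho_i$ are ordered, with $0<\rho_i\le\kappa$ for $i\le d$ and $\kappa\le\rho_i<\infty$ for $i>d$. Hence they form a tilt.

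The corners are $z_h-\varepsilon_h(\delta,0)$ for $h<d$ and $z_h-\varepsilon_h(0,\kappa\delta)$ for $h>d$. So every edge other than $d$ and $d+1$ is bisected by its pivot. On each of these two edges, the part in strip $d$ is at least as long as the other part, by (T1), and contains no blocking vertex, by (T2). Therefore (∗) applies to any edge that is blocked by a vertex and has no collinear neighbour.

Now suppose edges $h$ and $h+1$ are collinear. Then $\varepsilon_h=-1$, and there are two possibilities.

- If $h\ne d$, both edges are bisected. Their two overhangs beyond $p_hp_{h+1}$ then have total length $|p_hp_{h+1}|$.
- If $h=d$, the overhangs are the fractions $\beta_d/(\beta_d+\beta_{d+1})$ and $\alpha_{d+1}/(\alpha_d+\alpha_{d+1})$ of $|p_dp_{d+1}|$. One of these is at least $1/5$.

In both situations (∗) applies. So the stop is good.

*Case B: $\beta_{i+1}>4\beta_i$ and $\alpha_i>4\alpha_{i+1}$ for all $i<k$.*

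For either choice of signs, take $\rho_i=\sigma_i(1+\delta)^{-\varepsilon_i}$ with $0\le\delta\le1$. Then
$$\lambda_i\in[\delta\alpha_i/2,\ \delta\alpha_i],\qquad\mu_i\in[\delta\beta_i/2,\ \delta\beta_i],\qquad\sigma_{i+1}>16\sigma_i.$$
So these are tilts without collinear edges. By (T1), the two parts of any edge differ in length by a factor of at most 2. Hence any stop is good.

Suppose neither motion stops. We show that $S(a,b)=T(a,b)$.

Since $x(p_i)=\alpha_i+2\sum_{l>i}\alpha_l$, we have $x(p_i)\in[\alpha_i,5\alpha_i/3]$. Similarly, $y(p_i)\in[\beta_i,5\beta_i/3]$. Together with $p_{i+1}-p_i=(-\alpha_i-\alpha_{i+1},\ \beta_i+\beta_{i+1})$, this gives
$$\sigma_i/2\le y(p_i)/x(p_i)\le2\sigma_i,\qquad x(p_i)>4x(p_{i+1}),\qquad y(p_{i+1})>4y(p_i).\tag{3}$$

Let $q\in U$ be a non-pivot in strip $h$. It is still outside $C(\rho)$ at the end of the motion with $\varepsilon_h=1$. So it is strictly below the line through $p_h$ of slope $-\sigma_h/2$, or the line through $p_{h+1}$ of slope $-2\sigma_{h+1}$. (Only one of these lines exists when $h=0$ or $h=k$.) By (3), $q$ is under the corresponding pivot.

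Conversely, suppose a pivot $p$ is under some $q\in U$. Then $q$ equals or is under a pivot $p'$. Both coordinates of $p$ are less than four times those of $p'$, so (3) forces $p=p'$. But the AM–GM inequality gives
$$x(p)y(p)<x(q)y(q)\le x(p')y(p'),$$
a contradiction. ∎

## 6. Solving a local instance

**Proposition 5.** *In $O(\nu^3\Lambda^3)$ time one can compute a convex polygon in $Q$ that has maximum area whenever some extremal $K$ contains $D$ in its interior.*

*Proof.* **Computing all chains.** Process the admissible pairs in order of increasing turn. For $(a,b)$, form the following candidates.

- The sequence $T(a,b)$, with $m$ equal to its length. An upper envelope of lines gives it in $O(\nu\log\nu)$ time.
- All sequences $S(a,e)\,M\,S(e,b)$ as in Lemma 4 with $M\subseteq U(a,b)$, taking $m$ at the end of $M$. There are $O(N)$ of them, represented by pointers.

In a candidate of the second kind, the pivots of $S(a,e)$ lie angularly between $s_a$ and the mark $p$ of $e$. They also satisfy $y>0$ and $x>x(p)$, so they belong to $U(a,b)$. Their numbers $y_i$ are the corner heights of the $(a,e)$-chain, so these increase. The symmetric statements hold for $S(e,b)$. Thus only $M$ needs testing to decide whether the candidate is a certificate.

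With each chain, store its final height and the vector $\sum_i(y_i-y_{i-1})p_i$, along with the symmetric data for $x$. The rail functions are affine, so (1) can then be evaluated in constant time for each candidate of the second kind.

Among the candidates that are certificates, take one of maximum value. Build its path and test (C1) and (C2) in $O(\nu\log\nu)$ time. If the test fails, or there is no certificate, record that no chain exists.

This is correct by induction. If the chain exists, Lemma 4 puts it among the candidates, and Lemma 3 selects it. The total time is $O(N^3+N^2\nu\log\nu)$.

**Joining chains.** Keep only the chains whose extended path lies in $Q$. Each test is an $O(\nu)$ merge in angular order around $o$.

Make a directed graph whose nodes on each rail are the chain endpoints on that rail. Its arcs are the chains and the forward segments between consecutive nodes of a rail. It has size $O(N^2)$.

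Suppose a retained chain arrives on a rail $c$ at $z$, and another leaves at $z'\succeq z$. Since $s_c\preceq t_c$,
$$[z,z']\subseteq[z,t_c]\cup[s_c,z']\subseteq Q.\tag{4}$$

For each rail $a$, measure directions from $a$. Consider routes that start with a chain leaving $a$, pass through rails of increasing directions in $(0,2\pi)$, and end with a chain entering $a$. Give a segment $zz'$ the weight $\frac12\det(z-s_a,z'-s_a)$. The weight of a chain is obtained in constant time from its endpoints and its stored sum $\sum\det(z_{i-1},z_i)$.

A heaviest route is a longest path in an acyclic graph. Finding it takes $O(N^2)$ time per rail $a$, and $O(N^3)$ time in all.

**Every route gives a feasible polygon.** Put $a$ on the $x$-axis. The route rises along a concave graph $x=R(y)$, possibly moves left at its top height $H$, and descends along a convex graph $x=L(y)$. Its weight is $\int_0^H(R-L)$. The convex set
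$$K'=\{0\le y\le H,\ L(y)\le x\le R(y)\}$$
has at least this area.

By (4), the route lies in $Q$, and so does the side of $K'$ on $a$, if there is one. Hence $\partial K'\subseteq Q$, and star-shapedness gives $K'\subseteq Q$. We return $K'$ for the heaviest route overall, or $D$ if there is no route.

**The optimum gives a route.** Let $K$ be extremal with $D\subset\operatorname{int}K$. Its sides of types (W) and (S) lie on wall rails and stiff rails.

By Lemma 1, consecutive such sides give an admissible pair, and the free sides between them satisfy (C1). The extended path lies in $\partial K\cup\partial Q$. So its fan lies in $Q$ and has no interior vertex, which with (F) gives (C2). Thus $\partial K$ yields a route of weight $|K|$.

Finally, a packing argument gives $\Phi=\Omega(\sqrt n)$, so $\log\nu=O(\Lambda)$. Lemma 2 now gives the time bound. ∎

## 7. Proof of the theorem

Let $K$ be extremal in $P$. A triangulation of $P$ has at most $2n$ triangles, so $|K|\ge|P|/(2n)$. The triangulation also lets us sample uniformly from $P$.

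**The algorithm.** For $j=0,\dots,\lceil\log_2 2n\rceil$, put $A_j=|P|/2^j$ and draw $300\cdot2^j$ independent uniform points of $P$. For each ordered pair $(o,o')$ of distinct sample points, let $u=o'-o$, and choose $v\perp u$ with $\det(u,v)=A_j$. Define
$$D=o+\tfrac1{200}\big([-1,1]u+[-1,1]v\big),\qquad B=o+200\big([-1,1]u+[-1,1]v\big).$$
Discard the pair unless $D\subset\operatorname{int}P$. Otherwise compute the visibility polygon $Q$ of $o$ in $P\cap B$, by an angular sweep in $O(n\log n)$ time.

Map $D$ affinely to $[-1,1]^2$. The reflex vertices of $Q$ are vertices of $P$, and the sides of the rectangle $D$ are no longer than the diameter of $P$. So the reflex vertices become $1/\Phi$-separated, and $Q$ is a local instance.

Apply Proposition 5 to every such instance. Return the largest polygon found, or any triangle in $P$ if all pairs were discarded.

**Success probability.** Take the $j$ with $|K|/2<A_j\le|K|$. By John's theorem, after a translation there is an origin-centred ellipse $E$ with $E\subseteq K\subseteq2E$. Let $r_1\ge r_2$ be its semi-axes, and use them as coordinate directions. The rectangles
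$$X=[-r_1/4,0]\times[-r_2/4,r_2/4],\qquad X'=[r_1/4,r_1/2]\times[-r_2/4,r_2/4]$$
lie in $K$, and each has area at least $|K|/(32\pi)$. The sample meets both with probability at least $1-2e^{-300/(32\pi)}>3/4$.

Let $o\in X$ and $o'\in X'$. Then $|u|\ge r_1/4$, so $|v|\le16\pi r_2$. After scaling $E$ to the unit disc,
$$|o|\le\tfrac12,\qquad|u|\le1,\qquad|v|\le16\pi,\qquad\det(u,v)\ge\pi/2.$$
The first three bounds give $D\subset\operatorname{int}K$. By Cramer's rule, every point of $2E$ has the form $o+\xi u+\zeta v$ with $|\xi|,|\zeta|\le80$. Hence $K\subseteq B$.

All of $K$ is visible from $o$, so $K\subseteq Q\subseteq P$. Thus $K$ is extremal in $Q$, and Proposition 5 finds a polygon of area $|K|$.

**Running time.** Let $n_B$ be the number of vertices of $P$ in $B$. At most $2n_B$ walls have an endpoint in $B$. Any other wall crossing $B$ separates $o$ from a corner of $B$, and distinct visible walls of this kind cut off disjoint sets of corners. So at most four of them are visible. A visibility polygon among noncrossing segments has linear size, and therefore $\nu=O(1+n_B)$.

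Fix a vertex $q$ of $P$. If $q\in B$, then
$$|\det(o-q,\,o'-q)|\le200A_j.$$
Given $o$, the points $o'$ that satisfy this inequality and $|o'q|\le|oq|$ lie in a rectangle of area $800A_j$. The inequality is symmetric in $o$ and $o'$, so
$$\Pr[q\in B]\le1600A_j/|P|=1600\cdot2^{-j}.$$
Round $j$ has $O(4^j)$ pairs. Summing over them gives $\mathbb E\sum n_B=O(n2^j)$, and hence $\mathbb E\sum n_B^3=O(n^32^j)$. The total expected time is
$$\sum_j O\big(4^j(n\log n+\Lambda^3)+2^jn^3\Lambda^3\big)=O(n^4\Lambda^3).\qquad∎$$
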